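\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newcommand{\Mad}{\mathrm{Mad}}
\newcommand{\gap}{\mathrm{gap}}
\newcommand{\pc}{\vec{\chi}}
\begin{document}

\title{The proper orientation number of graphs without large cliques}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The proper orientation number $\pc(G)$ is the least maximum out-degree of an orientation of $G$ in which the ends of every edge have different out-degrees. Chen, Mohar and Wu asked whether $\pc(G)-\lceil\frac12\Mad(G)\rceil=O(r)$ for $r$-partite graphs, and Wang, Wang and Yu showed that this difference can reach $\lfloor\frac52r\rfloor-2$.

We prove a linear bound and determine exactly when the coefficient of $r$ is~$1$. Let $f(r,\omega)$ be the largest value of the difference over $r$-partite graphs with clique number at most $\omega$. Then $f(r,\omega)=(1+o(1))r$ if and only if $\omega=r^{o(1)}$. For every fixed $\omega\ge2$ we also find the second term:
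\[f(r,\omega)=r+\frac{r}{(\ln r)^{2+o(1)}}.\]
It follows that $K_t$-free graphs satisfy $\pc(G)\le(1+o(1))\Mad(G)$, which is best possible.
\end{abstract}

\section{Introduction}

All graphs are finite and simple. An orientation of $G$ is \emph{proper} if the two ends of each edge have different out-degrees. Borowiecki, Grytczuk and Pil\'sniak \cite{BGP} showed that every graph has one. The \emph{proper orientation number} $\pc(G)$ is the smallest maximum out-degree of a proper orientation. The notion is a directed relative of the 1-2-3 Conjecture \cite{KLT}, now a theorem of Keusch \cite{K}. The parameter was first studied for its own sake by Ahadi and Dehghan \cite{AD}.

There are two simple lower bounds. The out-degrees form a proper coloring, so $\pc(G)\ge\chi(G)-1$. Counting edges gives $\pc(G)\ge\lceil\frac12\Mad(G)\rceil$, where $\Mad(G)$ is the largest average degree of a subgraph. Araujo, Cohen, de Rezende, Havet and Moura \cite{ACD} asked whether $\pc(G)$ is bounded by a function of $\Mad(G)$. This was settled as follows.

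\begin{thm}[Chen, Mohar and Wu \cite{CM}]
Every $r$-partite graph satisfies $\pc(G)\le\frac12\Mad(G)+O(\frac{r\log r}{\log\log r})$. Every bipartite graph satisfies $\pc(G)\le\lceil\frac12\Mad(G)\rceil+3$, and equality can occur.
\end{thm}

Question 7.3 of \cite{CM} asks whether the additive term can be made linear in $r$. Wu and Lu \cite{WL} obtained a term linear in $D$ for graphs that split into three parts of maximum degree at most $D$. In the other direction, the following is known.

\begin{thm}[Wang, Wang and Yu \cite{WWY}]\label{WWY}
For each $r\ge3$ there are $r$-partite graphs with $\pc(G)\ge\lceil\frac12\Mad(G)\rceil+\lfloor\frac52r\rfloor-2$.
\end{thm}

The graphs in Theorem \ref{WWY} are built from cliques of order $r$. It is natural to ask how much of the additive term is due to the chromatic number itself, and how much to cliques. For $2\le\omega\le r$, let $f(r,\omega)$ be the supremum of $\pc(G)-\lceil\frac12\Mad(G)\rceil$ over all $r$-partite graphs with clique number at most $\omega$. Our main result is the following.

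\begin{thm}\label{main}
Let $r\to\infty$.

{\rm(i)} $f(r,\omega)=(1+o(1))r$ if and only if $\ln\omega=o(\ln r)$.

{\rm(ii)} For every fixed $\omega\ge2$, $f(r,\omega)=r+r/(\ln r)^{2+o(1)}$.
\end{thm}

Theorem \ref{main} follows at once from the next three theorems. The first applies to all graphs and answers the question of Chen, Mohar and Wu.

\begin{thm}\label{general}
There is an absolute constant $C$ such that, for $2\le\omega\le r$,
\[f(r,\omega)\le12r\qquad\text{and}\qquad f(r,\omega)\le r+Cr\sqrt{\frac{\ln\omega}{\ln r}}.\]
\end{thm}

\begin{thm}\label{fixed}
For fixed $\omega$ and $r\to\infty$,
\[f(r,\omega)\le r+O\Bigl(\frac{r(\ln\ln r)^3}{\ln^2r}\Bigr)\qquad\text{and}\qquad f(r,2)\le r+O\Bigl(\frac{r\ln\ln r}{\ln^2r}\Bigr).\]
\end{thm}

\begin{thm}\label{lower}
Let $r$ be sufficiently large and let $k\ge r-1$.

{\rm(i)} There is a triangle-free graph $G$ with $\chi(G)=r$, $\Mad(G)\le2k$ and $\pc(G)\ge k+r+\frac{r}{65\ln^2r}$.

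{\rm(ii)} If $\ln^2r\le\omega\le r$, there is a graph $G$ with $\omega(G)\le\omega$, $\chi(G)=r$, $\Mad(G)\le2k$ and $\pc(G)\ge k+r+\frac r{800}\bigl(\frac{\ln\omega}{\ln r}\bigr)^2$.
\end{thm}

We also obtain a bound in terms of $\Mad(G)$ alone.

\begin{thm}\label{mad}
For every $\varepsilon>0$ there is $\delta>0$ such that every graph with $2\le\omega(G)\le\Mad(G)^\delta$ satisfies $\pc(G)\le(1+\varepsilon)\Mad(G)$.
\end{thm}

Taking $k=r-1$ in Theorem \ref{lower}(i) gives triangle-free graphs with $\Mad(G)$ arbitrarily large and $\pc(G)>\Mad(G)$. So Theorem \ref{mad} is asymptotically tight. We do not determine the best coefficient for graphs with large cliques, which by Theorems \ref{WWY} and \ref{general} lies between $\frac52$ and $12$. Our results do not improve the known bounds for planar graphs.

As in \cite{CM,WWY}, we assign out-degrees from the largest value downwards and keep track of potential out-degrees. The main difference is that we treat a whole block of values at once. The vertices receiving these values induce a subgraph of small maximum degree, which needs few colors when $G$ has no large clique. Section 2 contains the construction for Theorem \ref{lower}. Section 3 proves Theorems \ref{general} and \ref{mad}, and Section 4 proves Theorem \ref{fixed}.

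We close this section with notation and two known results. We write $[a,b]$ for the set of integers from $a$ to $b$, and $\alpha(G)$ for the independence number. For a vertex set $S$, let $e(S)$ be the number of edges inside $S$ and let $d_S(v)=|N(v)\cap S|$.

\begin{lem}[Hakimi \cite{H}]\label{hakimi}
For an integer $k$, a graph has an orientation with all out-degrees at most $k$ if and only if its maximum average degree is at most $2k$.
\end{lem}

\begin{lem}\label{color}
Let $\Delta\ge3$ and $\omega\ge2$. A graph with maximum degree at most $\Delta$ and clique number at most $\omega$ has list chromatic number

{\rm(i)} $O(\Delta\sqrt{\ln\omega/\ln\Delta})$ {\rm(Bonamy, Kelly, Nelson and Postle \cite{BKNP})};

{\rm(ii)} $O(\omega\Delta\ln\ln\Delta/\ln\Delta)$, and $O(\Delta/\ln\Delta)$ if $\omega=2$ {\rm(Johansson \cite{J}, Molloy \cite{M})}.

\noindent The implied constants are absolute.
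\end{lem}

\section{$r$-partite graphs with small $\omega(G)$ and large $\pc(G)$}

\noindent{\bf Sketch.}
We start with many copies of a triangle-free $r$-chromatic graph. A variant of the bipartite forcer of \cite{CM} excludes the out-degrees in $[1,k]$ from these copies, so they use at least $r-1$ values above $k$. The clique forcers of \cite{WWY} are not available. We attach instead a graph $Y$ with small independence number whose out-degrees average exactly $k$. It needs further values above $k$, and these give the second term.

\subsection{The construction}

Let $r\ge3$, $k\ge r-1$ and $D=\lfloor(r-1)/2\rfloor$. Let $Y$ be a graph on $n$ vertices with maximum degree at most $D$. Fix any orientation of $Y$, and denote its out-degrees by $d_Y^+(y)$. Put
\[\rho=\frac n{\alpha(Y)},\qquad F=\Bigl\lfloor\frac{\rho^2}{8D}\Bigr\rfloor,\qquad M=k+r-2+F.\]

Let $Z$ be the triangle-free $r$-chromatic graph of Zykov \cite{Z}. Its recursive definition gives an orientation with all out-degrees at most $r-1$. Fix a proper $r$-coloring of $Z$. Let $G_0$ consist of $kn(M+1)^{|V(Z)|}$ disjoint copies of $Z$, all colored in this way. A subset of $V(G_0)$ is \emph{scattered} if it meets each copy at most once. We obtain $G$ from $G_0$ by attaching the following.

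(1) For each $i\in[1,k]$ and each scattered monochromatic $i$-set $S$, add $iM+1$ vertices, each with neighborhood $S$.

(2) Consider each family $(S_y)_{y\in V(Y)}$ of disjoint sets with $|S_y|=k-d_Y^+(y)$ whose union is scattered and has at most $D$ colors. Add $knM+1$ copies of $Y$, and join every copy of $y$ to all of $S_y$.

\subsection{Controlling $\Mad(G)$, $\chi(G)$ and $\omega(G)$}

\begin{lem}\label{control}
$\Mad(G)\le2k$, $\chi(G)=r$ and $\omega(G)=\max\{2,\omega(Y)\}$.
\end{lem}

\begin{proof}
Orient the copies of $Z$ and $Y$ as above, and direct all other edges towards $G_0$. No out-degree exceeds $k$, so $\Mad(G)\le2k$.

A vertex added in (1) sees one color. A copy of $Y$ is $(D+1)$-colorable and sees at most $D$ colors, and $2D+1\le r$. So the coloring of $G_0$ extends to $G$.

The neighbors in $G_0$ of an added vertex are pairwise nonadjacent, and two adjacent added vertices have no common neighbor in $G_0$. Hence every triangle lies in a copy of $Y$.
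\end{proof}

\subsection{The lower bound}

\begin{lem}\label{force}
$\pc(G)\ge k+r-1+F$.
\end{lem}

\begin{proof}
Suppose that $G$ has a proper orientation with all out-degrees at most $M$. By the pigeonhole principle, there are $kn$ copies of $Z$ on which the out-degrees are given by the same function $\varphi:V(Z)\to[0,M]$. We use only these copies. The image $W$ of $\varphi$ has at least $r$ elements.

Suppose that $\varphi(z)=i\in[1,k]$, and let $S$ consist of $i$ copies of $z$. At most $iM$ arcs leave $S$, so one of the vertices attached to $S$ in (1) receives no arc. It has out-degree $i$, as do its neighbors, a contradiction. Hence $W$ has at least $r-1$ elements in $[k+1,M]$, and
\begin{equation}\label{free}
\bigl|[k+1,M]\setminus W\bigr|\le F-1.
\end{equation}

Choose $T\subseteq V(Z)$ with $1\le|T|\le D$ such that $\varphi(T)$ contains $W\cap[k+1,k+D]$. We have $D\le k-d_Y^+(y)\le k$ for every $y$. So there is a family $(S_y)$ as in (2) such that each $S_y$ consists of copies of vertices of $T$ and contains a copy of each of them. At most $knM$ arcs leave its union, so one of the copies of $Y$ attached to it receives no arc from $G_0$.

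In this copy the out-degrees are at most $k+D$, and their sum is
\[\sum_y\bigl(k-d_Y^+(y)\bigr)+|E(Y)|=kn.\]
By the choice of $T$ and by (\ref{free}), at most $F-1$ values above $k$ occur. Each value occurs at most $\alpha(Y)=n/\rho$ times.

Since $\rho\le D+1\le2D$, we have $F\le\rho/4$. Thus at most $\lceil\rho/4\rceil+F-1\le\rho/2$ values above $k-\rho/4$ occur, and so at least $n/2$ vertices have out-degree at most $k-\rho/4$. Summing over the copy,
\[0=\sum_y\bigl(d^+(y)-k\bigr)\le(F-1)\frac n\rho D-\frac n2\cdot\frac\rho4<0,\]
a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{lower}]
For large $D$, Bollob\'as \cite{B} proved that there is a triangle-free $D$-regular graph $Y$ with $\rho\ge D/(2\ln D)$. Then $F\ge D/(32\ln^2D)-1$, and (i) follows from Lemmas \ref{control} and \ref{force}.

For (ii), let $Y$ be a random graph on $D$ vertices in which each pair is a non-edge with probability $q=\omega^{-1/3}$, independently. Put $a=\lceil6\ln r/\ln\omega\rceil\le7\ln r/\ln\omega$. Then $q^{a/2}\le1/r$, and $e^{-q\omega/2}\le1/r$ for large $r$. The expected number of independent $(a+1)$-sets is at most $(Dq^{a/2})^{a+1}<1/2$. The expected number of $(\omega+1)$-cliques is at most $(De^{-q\omega/2})^{\omega+1}<1/2$. So some $Y$ has $\omega(Y)\le\omega$ and $\rho\ge D/a$. For this graph $F\ge\frac D{392}(\ln\omega/\ln r)^2-1$, and (ii) follows.
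\end{proof}

\section{Proofs of Theorems \ref{general} and \ref{mad}}

From now on $G$ has a partition into independent sets $V_1,\ldots,V_r$, and $k=\lceil\frac12\Mad(G)\rceil$.

\subsection{Partial orientations}

We use the following version of the framework of \cite{CM}. For an integer $j\ge0$, a \emph{$j$-state} is a set $R\subseteq V(G)$ together with an orientation of all edges not inside $R$. We require that every vertex outside $R$ has out-degree greater than $j$, and that adjacent vertices outside $R$ have different out-degrees. The vertices outside $R$ are \emph{finished}, and $j$ is the \emph{level}.

The \emph{potential out-degree} $d_p(v)$ of $v\in R$ is $d_R(v)$ plus the number of edges already directed out of $v$. Put $\gap(v)=d_p(v)-j$. A vertex of $R$ is \emph{heavy} if its gap is positive, and \emph{light} otherwise.

A $j$-state \emph{extends} to a $j'$-state if the latter is obtained by finishing some vertices of $R$ with out-degrees in $[j'+1,j]$. The potential out-degree of a vertex that stays in $R$ then drops by the number of its new in-edges. A $j$-state is \emph{completable} if the edges inside $R$ can be oriented to give a proper orientation of $G$ in which all vertices of $R$ have out-degree at most $j$. A state that extends to a completable state is itself completable.

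A \emph{base} of a state is an orientation of $G[R]$. Given a base, let $I(v)$ be the in-degree of $v\in R$ in it, and put $\mu(v)=d_p(v)-I(v)$. Thus $\mu(v)$ is the out-degree that $v$ would have if the base were used for all remaining edges. Unless stated otherwise, an extension keeps the base on the edges that remain unoriented. By Lemma \ref{hakimi}, the state with $R=V(G)$ has a base with $\mu\le k$.

The first lemma is a step of the gap-capping procedure of \cite{CM}.

\begin{lem}\label{cap}
Let $i\in[1,r]$. A $j$-state with $j>k$ and $\mu\le k$ extends to a $(j-1)$-state in which every unfinished vertex of $V_i$ is light, and no value of $\mu$ has increased.
\end{lem}

\begin{proof}
Finish each $v\in V_i\cap R$ with $d_p(v)\ge j$ by reversing $j-\mu(v)$ of its $I(v)$ in-edges in the base and keeping the base direction on its other edges.
\end{proof}

\begin{lem}\label{round}
{\rm(i)} Let $H$ be a bipartite graph with parts $A$ and $B$, let $0\le\theta\le1$, and let $0\le b(v)\le\theta d_H(v)$ be an integer for each $v\in A$. Then one can select exactly $b(v)$ edges at each $v\in A$ so that at most $\lceil\theta d_H(u)\rceil$ edges are selected at each $u\in B$.

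{\rm(ii)} Suppose that $x(u,v),x(v,u)\ge0$ and $x(u,v)+x(v,u)=1$ for each edge $uv$ of a graph. Then the graph has an orientation in which the out-degree of each vertex $v$ is the floor or the ceiling of $\sum_ux(v,u)$.
\end{lem}

\begin{proof}
By total unimodularity, weights in the real interval from $0$ to $1$ on the edges of a bipartite graph can be rounded to $0$ or $1$ so that the sum at each vertex becomes its floor or ceiling. For (i), give the edges at $v$ the weight $b(v)/d_H(v)$. For (ii), use the vertex-edge incidence graph.
\end{proof}

The next lemma finishes a block of $L$ levels at once. Part (a) is a weighted form of Favaron's theorem on dependence and domination \cite{F}, with the same proof.

\begin{lem}\label{block}
Let $h,L$ be positive integers such that every subgraph of $G$ with maximum degree less than $h$ is $L$-colorable. Consider a $j$-state with $j\ge L$, a set $H\subseteq R$, and integer weights on $H$ with
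\[1\le w(v)\le\min\{h,\ d_p(v)-(j-L)\}.\]
Let $S\subseteq H$ maximize $\sum_{v\in S}(w(v)-\frac12)-e(S)$. Then the following hold.

{\rm(a)} $d_S(v)<w(v)$ for $v\in S$, and $d_S(u)\ge w(u)$ for $u\in H\setminus S$.

{\rm(b)} There are integers $0\le b(v)<\gap(v)+L$ for $v\in S$, with $b(v)=0$ if $v$ is light, that have the following property. Select any $b(v)$ edges between $v$ and $R\setminus S$, for each $v\in S$. Then the state extends to a $(j-L)$-state with unfinished set $R\setminus S$, in which the selected edges point into $S$ and all other edges between $S$ and $R\setminus S$ point out of $S$.
\end{lem}

\begin{proof}
Part (a) holds because removing or adding one vertex does not increase the objective. By (a), $G[S]$ has a proper coloring $\psi:S\to[j-L+1,j]$.

For $i=j,j-1,\ldots,j-L+1$ we choose a set $A_i$ as follows. Let $p_i(v)$ be $d_p(v)$ minus the number of neighbors of $v$ in $A_j\cup\cdots\cup A_{i+1}$. Let $U_i$ be the set of vertices of $S$ not yet chosen with $p_i(v)\ge i$. Take for $A_i$ a maximal independent subset of $U_i$ that contains all $v\in U_i$ with $\psi(v)=i$.

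Suppose that $v\in S$ is not in $A_j\cup\cdots\cup A_i$ and $p_i(v)\le i$. Then $p_{i-1}(v)\le i-1$, because either $p_i(v)<i$ or $v$ has a neighbor in $A_i$.

If some $v\in S$ is never chosen, then $p_i(v)<i$ for $i=\psi(v)$. The observation gives $p_{j-L}(v)\le j-L$. But $p_{j-L}(v)=d_p(v)-|N(v)\cap\bigcup_iA_i|>d_p(v)-w(v)\ge j-L$. Hence the sets $A_i$ partition $S$.

For $v\in A_i$ put $b(v)=p_i(v)-i$, so that $0\le b(v)<\gap(v)+L$. If $v$ is light, then $p_j(v)\le j$, and the observation gives $b(v)=0$. Direct the edges inside $S$ from the larger index to the smaller. With the other edges directed as in (b), every vertex of $A_i$ has out-degree $i$.
\end{proof}

\subsection{Completing a state}

The exchange argument below descends from the use of maximum-weight independent sets in \cite{CM,WWY}. It puts no bound on the number of levels for which a vertex stays heavy.

\begin{lem}\label{close}
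If every heavy vertex $v$ of a $j$-state has at least $2\gap(v)+\omega(G)-1$ light neighbors, then the state is completable.
\end{lem}

\begin{proof}
We use induction on $j$. If $j=0$, a heavy vertex would satisfy $\gap(v)=d_p(v)\ge2\gap(v)$, which is impossible. So $d_p=0$ on $R$, and the orientation is already complete and proper.

Let $j\ge1$ and $U=\{v\in R:d_p(v)\ge j\}$. Choose a largest independent set $A\subseteq U$, with as many heavy vertices as possible subject to this. Every $u\in U\setminus A$ has $d_A(u)\ge1$. Call $u\in U\setminus A$ \emph{private} if $d_A(u)=1$. The private neighbors of $v\in A$ form a clique, since two nonadjacent ones could replace $v$. So there are at most $\omega(G)-1$ of them.

Hence each heavy $v\in A$ has at least $2\gap(v)$ light neighbors that are not private. By Lemma \ref{round}(i), we can select $\gap(v)$ of the edges to these neighbors, so that at most $\lceil d_A(u)/2\rceil$ edges are selected at each $u\in R\setminus A$. Direct the selected edges into $A$ and the other edges between $A$ and $R\setminus A$ out of $A$. This finishes $A$ with out-degree $j$ and gives a $(j-1)$-state.

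Every light $u\in U\setminus A$ receives an in-edge: if $d_A(u)=1$ then no edge at $u$ is selected, and otherwise $\lceil d_A(u)/2\rceil<d_A(u)$. So all light vertices outside $A$ stay light.

Let $u\notin A$ be heavy. No edge at $u$ is selected, so its gap decreases by $d_A(u)-1$. If $u$ has a light neighbor in $A$, then $d_A(u)\ge2$, as otherwise $u$ could replace that neighbor. So $u$ loses at most $2(d_A(u)-1)$ light neighbors. The new state therefore satisfies the hypothesis.
\end{proof}

\begin{lem}\label{complete}
Let $g,L$ be positive integers such that every subgraph of $G$ with maximum degree less than $g+L$ is $L$-colorable. Consider a $j$-state with $j\ge L$ in which all gaps are at most $g$, and $d_R(v)\ge4g+6L$ whenever $d_p(v)>j-L$. Then the state is completable.
\end{lem}

\begin{proof}
Put $h=g+L$. The coloring hypothesis excludes $K_{L+1}$, so $\omega(G)\le L$. Let $(X,Y)$ be a maximum cut of $G[R]$. Every vertex with $d_p(v)>j-L$ has at least $2h+L$ neighbors on the other side.

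Apply Lemma \ref{block} with $H=\{v\in X:d_p(v)>j-L\}$ and $w(v)=d_p(v)-(j-L)$. Since $b(v)<h$, Lemma \ref{round}(i) lets us select only edges between $S$ and $Y$, with at most $\lceil d_S(u)/2\rceil$ of them at each $u\in Y$.

In the resulting $(j-L)$-state, all vertices of $X\setminus S$ are light by Lemma \ref{block}(a). Suppose that $u\in Y$ is heavy in this state. Its gap is at most $h-\lfloor d_S(u)/2\rfloor$, and its number of neighbors in $X\setminus S$ is at least
\[2h+L-d_S(u)\ge2\bigl(h-\lfloor d_S(u)/2\rfloor\bigr)+\omega(G)-1.\]
So Lemma \ref{close} applies.
\end{proof}

\subsection{Keeping the gaps small}

\begin{lem}\label{halve}
Let $g,L$ be positive integers such that every subgraph of $G$ with maximum degree less than $g$ is $L$-colorable. Consider a $j$-state with $\mu\le k$ and $j\ge k+2(g+L)$, and a set $X\subseteq R$ on which all gaps are at most $g$. Then the state extends to a $(j-L)$-state with $\mu\le k$ in which every unfinished vertex of $X$ has gap at most $\lceil g/2\rceil+L$.
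\end{lem}

\begin{proof}
Apply Lemma \ref{block} with $h=g$, with $H$ the set of heavy vertices of $X$, and with $w(v)=\gap(v)$. Each $v\in S$ has $I(v)\ge\gap(v)+2(g+L)$ and $d_S(v)<\gap(v)$. So it has at least $2(g+L)\ge2b(v)$ in-edges from $R\setminus S$ in the base. Select among these edges by Lemma \ref{round}(i) with $\theta=\frac12$.

Every edge now directed out of an unfinished vertex towards $S$ had this direction in the base, so no value of $\mu$ increases. Each $u\in H\setminus S$ receives at least $\lfloor d_S(u)/2\rfloor\ge\lfloor w(u)/2\rfloor$ in-edges. Thus every unfinished vertex of $X$ has potential out-degree at most $j+\lceil g/2\rceil$.
\end{proof}

\begin{lem}\label{transfer}
Let $\ell\le m$ be positive integers such that every subgraph of $G$ with maximum degree less than $5m$ is $\ell$-colorable. Then $\pc(G)\le k+r+r\ell/m+23m$.
\end{lem}

\begin{proof}
Split $V_1,\ldots,V_r$ into $t=\lceil r/m\rceil$ groups of at most $m$ sets. Start with $R=V(G)$ at level $k+23m+r+(t-1)\ell$. Treat the groups in turn, applying Lemma \ref{cap} once to each set in the group. Between two groups, apply Lemma \ref{halve} with $g=4m$, $L=\ell$ and $X$ the set of unfinished vertices in the sets treated so far.

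After Lemma \ref{halve} the gaps on $X$ are at most $3m$, and each use of Lemma \ref{cap} raises a gap by at most one. So after each group the gaps in all treated sets are at most $4m$.

We end at level $j=k+23m$ with $\mu\le k$ and all gaps at most $4m$. If $d_p(v)>j-m$, then $d_R(v)\ge I(v)>22m$. Lemma \ref{complete} with $g=4m$ and $L=m$ completes the state.
\end{proof}

\begin{proof}[Proof of Theorem \ref{general}]
Start with $R=V(G)$ at level $k+12r$ and apply Lemma \ref{cap} to $V_1,\ldots,V_r$. At level $j=k+11r$ all gaps are at most $r$, and $d_R(v)>10r$ whenever $d_p(v)>j-r$. Lemma \ref{complete} with $g=L=r$ gives $\pc(G)\le k+12r$.

Now let $\omega(G)\le\omega$ and $m=\lceil\sqrt r\rceil$. By Lemma \ref{color}(i), subgraphs with maximum degree less than $5m$ are $\ell$-colorable for some $\ell\le C_1m\sqrt{\ln\omega/\ln r}$, where $C_1$ is absolute. If $\ell\le m$, Lemma \ref{transfer} gives the second bound. Otherwise $\sqrt{\ln\omega/\ln r}>1/C_1$, and the second bound follows from the first.
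\end{proof}

\begin{proof}[Proof of Theorem \ref{mad}]
Fix a small $\eta>0$. As $\delta\to0$, the hypothesis forces $k\to\infty$ and $\ln\omega(G)/\ln k\to0$. We first bound $\chi=\chi(G)$ by an argument of Kostochka and Stiebitz \cite{KS}.

Let $G'$ be a $\chi$-critical subgraph of $G$, with $n$ vertices and hence at most $kn$ edges. Let $Q$ be the set of its vertices of degree at most $2k/\eta$, so $|Q|\ge(1-\eta)n$. By Lemma \ref{color}(i), $G'[Q]$ is $b$-choosable for some $b\le\eta k$, if $\delta$ is small.

Every nonempty $Q'\subseteq Q$ contains a vertex with at least $\chi-b$ neighbors in $G'-Q'$. Otherwise a $(\chi-1)$-coloring of $G'-Q'$ would extend to $G'$. Removing such vertices from $Q$ one at a time shows that $(\chi-b)|Q|\le kn$. Hence $\chi\le(1+3\eta)k$.

Theorem \ref{general} with $r=\lfloor(1+3\eta)k\rfloor$ now gives $\pc(G)\le k+(1+\eta)(1+3\eta)k$ for small $\delta$. This is at most $(1+\varepsilon)\Mad(G)$ if $\eta$ is small and $k$ is large.
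\end{proof}

\section{Proof of Theorem \ref{fixed}}

In this section $\omega\ge2$ and $\omega(G)\le\omega$. Let $\lambda\ge48$ be a real number and $h\ge2\lambda$ an even integer with the following property.
\begin{quote}
$(*)$\quad For every integer $\Delta\ge h$, each subgraph of $G$ with maximum degree at most $\Delta$ is $\lfloor\Delta/\lambda\rfloor$-choosable.
\end{quote}
Lemma \ref{transfer} would spend about $r/\lambda$ levels on keeping the gaps small. We now let the gaps grow. We first show that a state is completable as soon as $j-\mu(v)$ is about $\gap(v)/\lambda$ for each heavy vertex. We then create this margin using only $O(r\ln\lambda/\lambda^2)$ levels.

\subsection{A small margin suffices}

\begin{lem}\label{margin}
A $j$-state is completable if it has a base such that every heavy vertex satisfies
\[j-\mu(v)\ge\frac{48\,\gap(v)}\lambda+(2h)^{\omega+3}.\]
\end{lem}

\begin{proof}
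Put $\eta=6/\lambda$, $s=h/2$, $L=\lfloor h/\lambda\rfloor$, $K=2(2h)^\omega$ and $K_0=h^3K$. Then $\eta\le1/8$, $2L\le s$, and
\begin{equation}\label{const}
\eta s\ge2L+2,\qquad \eta^2K_0/K\ge2L+2.
\end{equation}
For $v\in R$ define
\[\sigma(v)=\eta\sum_u\Bigl(3+\frac{\min\{d_R(u),K\}}K\Bigr),\]
where $u$ runs over the in-neighbors of $v$ in the base. So $3\eta I(v)\le\sigma(v)\le4\eta I(v)$, and $\sigma(v)$ never increases in an extension. Since $I(v)=j-\mu(v)+\gap(v)$, the hypothesis implies that
\begin{equation}\label{inv}
\mu(v)+\sigma(v)+K_0\le j\quad\text{for every heavy vertex }v.
\end{equation}

Suppose that (\ref{inv}) holds and some vertex is heavy, so that $j\ge K_0\ge2L$. We show that the state extends to a $(j-2L)$-state satisfying (\ref{inv}). Repeating this, we reach a state with no heavy vertex, which is completable by Lemma \ref{close}.

The following three terms always refer to the given $j$-state. A vertex $v\in R$ is \emph{big} if $\gap(v)\ge s$. It is \emph{fragile} if $d_p(v)>j-L$ and $d_R(v)<K$. A big vertex $v$ is \emph{ready} if at most $\eta I(v)$ of its in-neighbors in the base are fragile. By (\ref{inv}), heavy vertices have $d_R(v)\ge I(v)\ge K_0$. Hence fragile vertices are light.

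\medskip\noindent{\bf Step 1.}
Apply Lemma \ref{block}, with $H$ consisting of the ready vertices, of weight $s$, and the fragile vertices, of weight $d_p(v)-(j-L)$. Call the resulting set $S_1$. Its fragile vertices have $b(v)=0$. A ready vertex $v\in S_1$ has at least $(1-\eta)I(v)-s$ in-neighbors in the base that are neither fragile nor in $S_1$. By (\ref{inv}),
\[b(v)\le\gap(v)+L\le(1-3\eta)I(v)-K_0+L\le(1-\eta)\bigl((1-\eta)I(v)-s\bigr).\]
So we can select among the edges to these in-neighbors by Lemma \ref{round}(i) with $\theta=1-\eta$. The resulting $(j-L)$-state has three properties.

\smallskip
(1.1) \emph{Every unfinished fragile vertex is light.} No edge at such a vertex is selected, so this follows from Lemma \ref{block}(a).

\smallskip
(1.2) \emph{Every heavy vertex $u$ that is not big has at least $K-h^2$ unfinished neighbors.} By (1.1), $u$ is not fragile, so it had at least $K$ neighbors in $R$. It received at least $\eta d_{S_1}(u)-1$ in-edges. As it is still heavy, it received fewer than $s+L\le h$. Thus $d_{S_1}(u)\le(h+1)/\eta\le h^2$.

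\smallskip
(1.3) \emph{For every unfinished big vertex $u$, the sum $\mu(u)+\sigma(u)$ has decreased by at least $2L+1$.} Let $u$ have $d^+$ out-neighbors and $d^-$ in-neighbors in $S_1$ with respect to the base. At most $(1-\eta)d^++1$ edges at $u$ are selected, so $\mu(u)$ decreases by at least $\eta d^+-1$. Also $\sigma(u)$ decreases by at least $3\eta d^-$. If $u$ is ready, then $d^++d^-\ge s$, and (\ref{const}) gives the claim.

If $u$ is not ready, it had more than $\eta K_0$ fragile in-neighbors. Each of them lies in $S_1$ or has a neighbor in $S_1$, so its term in $\sigma(u)$ decreases by at least $\eta/K$. The total decrease of $\mu(u)+\sigma(u)$ is at least $\eta^2K_0/K-1$, and (\ref{const}) again gives the claim.

\medskip\noindent{\bf Step 2.}
Apply Lemma \ref{block} to the $(j-L)$-state. Now $H$ consists of the unfinished vertices that are not big and have $d_p(v)>j-2L$, and $w(v)=d_p(v)-(j-2L)\le h$. Call the resulting set $S_2$. We have $b(v)<h$ on $S_2$.

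Call $u\in H\setminus S_2$ \emph{tight} if $d_{S_2}(u)=w(u)$. No vertex $v\in S_2$ has $2h$ pairwise nonadjacent tight neighbors. Indeed, removing $v$ from $S_2$ lowers the objective by less than $h$, and each of these neighbors would then add $\frac12$ to it. By the Erd\H{o}s--Szekeres bound on Ramsey numbers, $v$ has fewer than $\binom{2h+\omega-1}{\omega}\le(2h)^\omega$ tight neighbors.

By (1.2), every heavy $v\in S_2$ therefore has at least
\[K-h^2-h-(2h)^\omega\ge h(h+1)\]
unfinished neighbors that are neither tight nor in $S_2$. Select among the edges to these neighbors by Lemma \ref{round}(i) with $\theta=1/(h+1)$. The resulting $(j-2L)$-state has two properties.

\smallskip
(2.1) \emph{Every unfinished vertex that is not big is light.} It suffices to show that each $u\in H\setminus S_2$ receives at least $w(u)$ in-edges. This is clear if $u$ is tight. Otherwise $d_{S_2}(u)\ge w(u)+1$, and the number of in-edges is at least $\lfloor(w(u)+1)h/(h+1)\rfloor\ge w(u)$.

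\smallskip
(2.2) \emph{For every unfinished big vertex $u$, the sum $\mu(u)+\sigma(u)$ has increased by at most $1$ in this step.} Define $d^+$ and $d^-$ as before, now for $S_2$. Then $\mu(u)$ increases by at most
\[\frac{d^++d^-}{h+1}+1-d^+\le3\eta d^-+1,\]
while $\sigma(u)$ decreases by at least $3\eta d^-$.

\smallskip
By (1.3), (2.1) and (2.2), the $(j-2L)$-state satisfies (\ref{inv}).
\end{proof}

\subsection{Creating the margin}

We need to color degenerate subgraphs whose maximum degree is not much larger than their degeneracy. A related bound in terms of the number of vertices is proved in \cite{BFSSZ}.

\begin{lem}\label{degenerate}
Let $d\ge h$ be an integer. If a subgraph $H$ of $G$ has an orientation with all out-degrees at most $d$ and all in-degrees at most $\lambda d$, then $\chi(H)\le40d\ln\lambda/\lambda$.
\end{lem}

\begin{proof}
Let $P$ be the matrix with $P(v,u)=1$ if $u\to v$, with $P(v,u)=1/\lambda$ if $v\to u$, and with zeros elsewhere. Its column sums are at most $2d$. So $\pi=\sum_{i\ge0}(P/3d)^i\mathbf 1$ is a positive vector with $P\pi\le3d\pi$, that is,
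\[\sum_{u\to v}\pi(u)+\frac1\lambda\sum_{v\to u}\pi(u)\le3d\pi(v)\quad\text{for every }v.\]
Hence $v$ has at most $6d+d$ neighbors $u$ with $\pi(u)\ge\pi(v)/2$, and at most $3d/\lambda$ neighbors $u$ with $\pi(u)\ge\lambda^2\pi(v)$.

Let $B_i=\{v:2^i\le\pi(v)<2^{i+1}\}$. Each $H[B_i]$ has maximum degree at most $7d$. Put $J=\lceil2\log_2\lambda\rceil+1\le4\ln\lambda$, and give each residue class of $i$ modulo $J$ its own palette of $\lfloor10d/\lambda\rfloor$ colors. Color the sets $B_i$ in decreasing order of $i$. When $B_i$ is reached, each of its vertices has at most $3d/\lambda$ neighbors already colored from its palette. At least $\lfloor7d/\lambda\rfloor$ colors remain for it, so $(*)$ applies.
\end{proof}

The half-integral orientation and the greedy choice in the next proof follow an idea of Nadara and Smulewicz \cite{NS}.

\begin{lem}\label{boost}
Let $q,m$ be integers with $\max\{h,q/\lambda\}\le m\le q/14$, and suppose that $L=\lfloor720m\ln\lambda/\lambda\rfloor$ is at most $q$. A $(k+q+L)$-state with $\mu\le k$ extends to a $(k+q)$-state with a new base such that the following hold. No value of $\mu$ has increased, and every unfinished vertex that had $k+4q\le d_p(v)\le k+8q$ now has $\mu(v)\le k-m$.
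\end{lem}

\begin{proof}
Decompose the base into arc-disjoint directed cycles and an acyclic digraph. Order $R$ so that every arc of the acyclic part points to an earlier vertex. Put $x(u,v)=x(v,u)=\frac12$ on the edges of the cycles. For every other arc $u\to v$, put $x(u,v)=1$ and $x(v,u)=0$. Then $\sum_ux(u,v)=I(v)$, and $x(u,v)\ge\frac12$ whenever $u$ is a later neighbor of $v$. Define the \emph{load} of $v$ as $\sum_ux(v,u)$ plus the number of edges already directed out of $v$. Initially it equals $\mu(v)$.

Let $X$ be the set of $v\in R$ with $k+4q\le d_p(v)\le k+8q$ and $\mu(v)>k-m$. Then $4q\le I(v)\le9q$ on $X$. Go through $X$ in order, and put a vertex into $S$ if it has fewer than $18m$ earlier neighbors in $S$. Each vertex of $S$ has at most $2I(v)\le18\lambda m$ later neighbors. By Lemma \ref{degenerate} with $d=18m$, there is a proper coloring $\psi:S\to[k+q+1,k+q+L]$.

Treat the vertices $v\in S$ in order. For every neighbor $u\in R$ that is not an earlier vertex of $S$, transfer the same fraction $\theta_v$ of $x(u,v)$ to $x(v,u)$. We choose $\theta_v$ so that the load of $v$ becomes $\psi(v)$. Each edge is modified at most once, and the load of $v$ does not change afterwards.

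Just before $v$ is treated, its load lies between $k-19m$ and $k$. So the required increase lies between $q$ and $2q+19m$. The sum of the values $x(u,v)$ involved lies between $4q-9m$ and $9q$. Since $q\ge14m$, a suitable $\theta_v$ exists, and $\frac19\le\theta_v\le1$.

No load outside $S$ increases. Each $u\in X\setminus S$ has at least $18m$ earlier neighbors in $S$, so its load decreases by at least $18m\cdot\frac12\cdot\frac19=m$. Round $x$ by Lemma \ref{round}(ii). The edges meeting $S$ then finish each $v\in S$ with out-degree $\psi(v)$, and the other edges form the new base.
\end{proof}

\begin{proof}[Proof of Theorem \ref{fixed}]
Fix $\omega$, let $r$ be large, and put $h=2\lceil r^{1/(4\omega+12)}\rceil$. Then $(2h)^{\omega+3}\le\sqrt r$. By Lemma \ref{color}(ii), property $(*)$ holds with $\lambda=c\ln r/\ln\ln r$ for some $c=c(\omega)>0$, and with $\lambda=c\ln r$ if $\omega=2$. It therefore suffices to prove that
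\[\pc(G)\le k+r+O(r\ln\lambda/\lambda^2).\]

Put $q_i=2^i\lceil r/\lambda\rceil$ for $i\ge0$, and $t=\lceil200q_0/\lambda\rceil$. For each $i$ with $q_i\le r/2$, put
\[m_i=\lceil400q_i/\lambda\rceil,\qquad L_i=\lfloor720m_i\ln\lambda/\lambda\rfloor,\]
and call $[k+q_i+1,k+q_i+L_i]$ \emph{block $i$}. For large $r$, the pairs $(q_i,m_i)$ satisfy the conditions of Lemma \ref{boost}, and $t<q_0$. Let
\[M=k+t+r+\sum_iL_i.\]
Since $\sum_iq_i\le r$, we have $M=k+r+O(r\ln\lambda/\lambda^2)\le k+2r$. The blocks are disjoint subsets of $[k+t+1,M]$, and exactly $r$ levels of this interval lie outside them.

Start with $R=V(G)$ at level $M$ and descend to level $j=k+t$. In each block apply Lemma \ref{boost}. At the other $r$ levels apply Lemma \ref{cap} to $V_1,\ldots,V_r$ in turn. No value of $\mu$ ever increases, so $\mu\le k$ throughout.

We verify the hypothesis of Lemma \ref{margin} for the final state. Let $v$ be heavy in it, and write $d_p(v)=k+y$, so that $\gap(v)\le y$. If $y<4q_0$, then for large $r$
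\[j-\mu(v)\ge t\ge48y/\lambda+\sqrt r.\]

Suppose that $y\ge4q_0$. Let $k+a$ be the level at which Lemma \ref{cap} was applied to the part containing $v$. From then on $d_p(v)<k+a$, and $a\le2r$. If $4q_i\le a$, then block $i$ exists and was treated after that level. Call $i$ \emph{good} if $4q_i\le a$ and $d_p(v)\ge k+4q_i$ just before block $i$. The index $0$ is good. Let $i$ be the largest good index.

Just before block $i$ we had $d_p(v)<k+8q_i$. This is clear if $8q_i>a$. Otherwise it holds because block $i+1$ was treated earlier and $i+1$ is not good. So $y\le8q_i$, and Lemma \ref{boost} gives $\mu(v)\le k-m_i$. Hence
\[j-\mu(v)\ge m_i+t\ge48y/\lambda+\sqrt r.\]

By Lemma \ref{margin} the final state is completable, and therefore $\pc(G)\le M$.
\end{proof}

\end{document}
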